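\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Surf}{\mathbb{S}}

\title[A short proof of the blossoming bijection]
{A short proof of the blossoming bijection\\
for bipartite pointed maps of any surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do\l\k{e}ga and Lepoutre showed that the bipartite pointed maps of a
surface, orientable or not, are in bijection with the well-blossoming
maps of that surface. We give a short, self-contained proof, which
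includes the correspondence of degrees, colors and distances.

The main step is to single out one spanning tree in each map. We do this
by removing a vertex farthest from the pointed vertex and observing that
there is exactly one way to put it back. This induction takes the place
of the exploration algorithm of the original proof, and it yields the
same bijection.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{map} is a graph drawn on a surface so as to cut it into discs.
Maps are counted by strikingly simple formulas, and they serve as
discrete models of random surfaces. For both reasons it is useful to
encode them by objects with a single face, which are much easier to
count and to sample.

\subsection{Counting maps -- equations and bijections}

Tutte \cite{Tut63} counted planar maps by means of functional equations.
On other surfaces the same approach led to the rational parametrizations
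of Bender and Canfield \cite{BC91} and of Arqu\`es and Giorgetti
\cite{AG00}. Two kinds of bijections have been developed to explain
these results.

\subsubsection{Encodings with labels}
Cori and Vauquelin \cite{CV81} encoded planar maps by trees with labeled
vertices. This was carried over to orientable surfaces by Chapuy, Marcus
and Schaeffer \cite{CMS09}, and to all surfaces by Chapuy and
Do\l\k{e}ga \cite{CD17} and by Bettinelli \cite{Bet15}.

\subsubsection{Encodings with blossoms}
Schaeffer \cite{Sch97} used instead trees with dangling halfedges, from
which the map is recovered by matching parentheses. Albenque and
Poulalhon \cite{AP15} gave a general planar framework for such
bijections. Lepoutre \cite{Lep19} extended Schaeffer's construction to
orientable surfaces, with enumerative applications in
\cite{Lep19,AL26}. Do\l\k{e}ga and Lepoutre \cite{DL22} then allowed an
arbitrary surface and an arbitrary pointed vertex. Their theorem is the
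subject of this paper.

\subsection{The theorem}

We use the definitions from the introduction of \cite{DL22}. A
\emph{blossoming map} is a rooted map with one face, carrying dangling
halfedges called \emph{stems}. Half of the stems are \emph{buds} and the
others are \emph{leaves}. Stems subdivide corners and count towards
vertex degrees.

Walk once around the face from the root corner, with a counter that
starts at $0$, gains $1$ at each bud and loses $1$ at each leaf. The
counter gives a \emph{label} to each corner and to each side of an edge.
The map is \emph{well-blossoming} if, for every edge,
\[
\text{label of the side seen first}
=\text{label of the side seen second}+1 .
\]
It is \emph{well-rooted} if, in addition, no label is negative. A leaf
is \emph{black} if the smaller of the two labels next to it is odd, and
\emph{white} otherwise. The face is \emph{black} if its least label is
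even, and \emph{white} otherwise.

\begin{theorem}[{\cite[Theorem 1.4]{DL22}}]\label{thm:main}
For every surface $\Surf$ there is an explicit bijection $\Phi_\ell$
from the bipartite pointed maps of $\Surf$ to the well-blossoming maps
of $\Surf$. If $m$ has root vertex $r$ and pointed vertex $p$, and
$u=\Phi_\ell(m)$, then:
\begin{enumerate}
\item for each $k\geq1$, the number of faces of degree $2k$ in $m$ is
  the number of vertices of degree $2k$ in $u$;
\item the number of black (resp.\ white) vertices of $m$ is the total
  number of black (resp.\ white) leaves and faces of $u$;
\item $u$ is well-rooted if and only if $p=r$;
\item the corners of $u$ correspond to those of $m$, and a corner at a
  vertex $v$ of $m$ receives the label $d(p,v)-d(p,r)$, where $d$ is the
  graph distance in $m$.
\end{enumerate}
\end{theorem}

The case of quadrangulations gives an encoding of all maps.

\begin{corollary}[{\cite[Corollary 1.5]{DL22}}]\label{cor:general}
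The maps of $\Surf$ with $n_\bullet$ vertices and $n_\circ$ faces are in
explicit bijection with the well-rooted $4$-valent maps of $\Surf$ with
$n_\bullet-1$ black leaves and $n_\circ$ white leaves.
\end{corollary}

This corollary is the starting point of the study of generating series
in \cite[Sections 4--6]{DL22}. We do not revisit that study here.

\subsection{The proof and its sources}

The proof in \cite{DL22} starts from the \emph{leftmost geodesic tree},
defined by a lexicographic condition. This tree is computed by an
exploration that tests, edge by edge, whether a deletion would
disconnect the map or change a distance. One proves that the exploration
terminates and that its output is acyclic, spanning, geodesic and
leftmost. Four more lemmas then treat the opening, the closure and their
two compositions.

Our proof consists of two short inductions. One shows that blossoming
maps, with no condition on their labels, encode pointed maps with a
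spanning tree (Lemma~\ref{lem:closure}). Under this encoding, being
well-blossoming becomes a condition on the tree. The other shows that a
bipartite pointed map has exactly one tree satisfying that condition
(Lemma~\ref{lem:tree}). As existence and uniqueness come together, we
have no algorithm to validate and no compositions to check.

The opening and the closure are those of \cite{Lep19,DL22}, and the
matching argument behind Lemma~\ref{lem:closure} is classical
\cite{Sch97}. Comparing the two visits to an edge during the tour of a
tree is an idea of Bernardi \cite{Ber07}, developed on orientable
surfaces by Bernardi and Chapuy \cite{BCh11}. On an oriented surface,
the trees of Lemma~\ref{lem:tree} are special cases of the Jaeger trees
of K\'alm\'an and T\'othm\'er\'esz \cite{KT22}. The closest inductive
argument we know is that of \cite{AP15}, where a canonical spanning tree
of a plane map is obtained by deleting an outer edge; it relies on
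planarity. Our contribution is the induction on vertices in
Lemma~\ref{lem:tree}, in which the starting corner is allowed to move.
It works in the same way on every surface and for every position of the
pointed vertex.

\subsection{Organization of the paper}

Section~\ref{sec:def} fixes the terminology. Theorem~\ref{thm:main} and
Corollary~\ref{cor:general} are proved in Section~\ref{sec:bij}.
Section~\ref{sec:left}, which those proofs do not use, checks that our
bijection is the very one constructed in \cite{DL22}.

\section{Definitions}\label{sec:def}

A \emph{surface} is a compact connected two-dimensional manifold without
boundary. A \emph{map} is a finite graph embedded in a surface so that
all faces are open discs. Loops and multiple edges are allowed. We leave
aside the map, or blossoming map, that consists of a bare vertex. The
two halfedges of an edge are called its \emph{ends}.

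A \emph{corner} is a sector between consecutive halfedges at a vertex.
It is \emph{oriented} by choosing a direction of rotation about that
vertex. Every map has a distinguished oriented corner, the \emph{root},
whose vertex is denoted by $r$. A \emph{pointed} map also has a
distinguished vertex $p$. Maps are considered up to homeomorphisms that
preserve these data. In a bipartite map, the vertices at even distance
from $r$ are \emph{black} and the others are \emph{white}.

The \emph{height} of a vertex $v$ is $h(v)=d(p,v)$. If $t$ is a spanning
tree, $h_t(v)$ denotes the distance from $p$ to $v$ in $t$, and $t$ is
\emph{geodesic} if $h_t=h$. In a bipartite map the height changes by
exactly $1$ along each edge, so each edge has an \emph{upper} and a
\emph{lower} end. We say that it \emph{descends} from the vertex at its
upper end.

Let $t$ be a tree contained in a map $m$, not necessarily spanning, and
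let $c$ be an oriented corner of $m$ at a vertex of $t$. A thin
neighborhood of $t$ is a disc, even if the surface is not orientable.
The \emph{tour of $t$ from $c$} goes once around the boundary of this
disc, starting at $c$ in the direction of $c$. In other words, it turns
about the current vertex until it \emph{meets} a halfedge. If the edge
is not in $t$, the tour crosses the halfedge. If the edge is in $t$, the
tour follows it to the other vertex and resumes turning there. Every
corner at a vertex of $t$ is visited once, and every halfedge at a
vertex of $t$ is met once. Unless we specify $c$, tours start from the
root.

The \emph{dual} $m^*$ has a vertex in each face of $m$, and an edge
$e^*$ across each edge $e$ of $m$. Each vertex $v$ of $m$ lies in a face
of $m^*$. This face is a polygon $P_v$ with one side for each halfedge
at $v$ and one corner for each corner at $v$. We root $m^*$ at the
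corner of $P_r$ that corresponds to the root of $m$, so that walking
along $P_r$ turns about $r$ in the direction of the root.

We use two elementary facts about discs. Discs glued along disjoint
boundary arcs in the pattern of a tree form a disc. Conversely, disjoint
chords cut a disc into discs whose adjacency graph is a tree, and the
chords are determined, up to a homeomorphism fixing the boundary, by the
way they pair their endpoints.

\section{Bijection}\label{sec:bij}

\subsection{The admissible tree}

\begin{definition}
A spanning tree $t$ of a pointed map is \emph{admissible} if the
following holds for every edge outside $t$: if the tour of $t$ meets
this edge first at the vertex $v$ and then at the vertex $w$, then
$h_t(v)=h_t(w)+1$.
\end{definition}

\begin{lemma}\label{lem:tree}
A pointed map $m$ has exactly one admissible tree if it is bipartite,
and none otherwise. An admissible tree is geodesic.
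\end{lemma}

\begin{proof}
If $t$ is admissible, then $h_t$ changes by exactly $1$ along every edge
of $m$. Hence $m$ is bipartite and $h_t\leq h$, so that $h_t=h$. We may
therefore assume that $m$ is bipartite. We must show that there is
exactly one geodesic tree whose tour meets each edge outside it at the
upper end first.

List the vertices as $p=v_0,v_1,\dots,v_N$ by nondecreasing height, and
let $G_j$ be the subgraph induced by $v_0,\dots,v_j$. A geodesic tree of
$G_j$ is a choice of one descending edge at each of $v_1,\dots,v_j$. Let
$c$ be an oriented corner of $m$ at a vertex of $G_j$. Call such a tree
\emph{good for $c$} if its tour from $c$ meets each of the other edges
of $G_j$ at the upper end first. We prove by induction on $j$ that
\[
\text{\emph{for every $c$, exactly one geodesic tree of $G_j$ is good
for $c$.}}
\]
The lemma is the case where $j=N$ and $c$ is the root.

The graph $G_0$ has no edges, so let $j\geq1$. Put $v=v_j$, and let $E$
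be the set of edges descending from $v$. This set is nonempty, and it
consists of all the edges of $G_j$ that are not in $G_{j-1}$. The
geodesic trees of $G_j$ are the trees $t=s+e$, where $s$ is a geodesic
tree of $G_{j-1}$ and $e\in E$. In such a tree $v$ has degree $1$.

\smallskip
\emph{Case 1: $c$ is not at $v$.}
The tour of $t$ from $c$ is the tour of $s$ from $c$ with one detour. On
meeting the lower end of $e$, it climbs $e$, makes a full turn about
$v$, and comes back down. The upper ends of the edges of $E$ are all met
during this detour. So $t$ is good for $c$ if and only if
\begin{itemize}
\item $s$ is good for $c$, and
\item $e$ is the \emph{first} edge of $E$ met by the tour of $s$ from
  $c$.
\end{itemize}
The first condition determines $s$ by induction, and the second then
determines $e$.

\smallskip
\emph{Case 2: $c$ is at $v$.}
The tour of $t$ turns about $v$ until it meets $e$. It goes down $e$ and
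arrives in an oriented corner $c_e$, which does not depend on $s$. It
then makes the tour of $s$ from $c_e$, climbs back along $e$, and
completes its turn about $v$. The lower ends of the edges of $E$ are all
met while the tour is away from $v$. So $t$ is good for $c$ if and only
if
\begin{itemize}
\item $e$ is the \emph{last} edge of $E$ in a full turn about $v$ from
  $c$, and
\item $s$ is good for $c_e$.
\end{itemize}
The first condition determines $e$, and the second then determines $s$
by induction.
\end{proof}

The proof is an explicit recursive construction of the admissible tree,
which we denote by $t(m)$.

\subsection{Opening along an arbitrary tree}\label{sec:open}

Let $m$ be a pointed map of $\Surf$, bipartite or not, and let $t$ be
any spanning tree. For each $e\in t$, cut the dual edge $e^*$ in the
middle, leaving two stems. This turns $m^*$ into a rooted embedded graph
$u$ with stems.

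To see the face of $u$, remove a small disc around each vertex of $m^*$,
so that the corners of the polygons $P_v$ become arcs. Glue these
polygons along the sides dual to $t$. Since $t$ is a spanning tree, the
result is a single disc $D$. Thus $u$ is a map of $\Surf$ with one face.
The edges $e^*$ with $e\in t$ are disjoint chords of $D$, and their
endpoints are the positions of the stems.

Now walk along the boundary of $D$ from the root. A corner of $P_v$ is
followed by the side dual to the next halfedge at $v$. If the edge of
this halfedge is not in $t$, we run along that side to the next corner
of $P_v$. If it is an edge $vw$ of $t$, we pass a stem and enter the
adjoining corner of $P_w$. This is the rule that defines the tour of
$t$, so the two walks match step by step:
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l}
the tour of $t$ & the walk around the face of $u$\\ \hline
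visits a corner at $v$ & visits a corner of $P_v$\\
crosses an end of $e\notin t$ at $v$ &
  runs along a side of $e^*$ in $P_v$\\
follows an edge of $t$ & passes a stem
\end{tabular}
\end{center}

Declare a stem to be a bud if the matching step moves away from $p$ in
$t$, and a leaf if it moves towards $p$. Each edge of $t$ is followed
once in each direction, so it gives one bud and one leaf. The resulting
blossoming map is the \emph{opening} $\Phi(m,t)$. Its counter records
the variation of $h_t$ along the tour. Therefore
\begin{equation}\label{eq:label}
\text{the corners and edge sides in $P_v$ have label }h_t(v)-h_t(r).
\end{equation}
By \eqref{eq:label} and the second line of the table,
\begin{equation}\label{eq:equiv}
\Phi(m,t)\text{ is well-blossoming}\iff t\text{ is admissible.}
\end{equation}

\subsection{Closing a blossoming map}

\begin{lemma}\label{lem:closure}
The opening $\Phi$ is a bijection from the pairs $(m,t)$, where $m$ is a
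pointed map of $\Surf$ and $t$ is a spanning tree of $m$, to the
blossoming maps of $\Surf$.
\end{lemma}

\begin{proof}
Let $u$ be a blossoming map. View its face as a disc $D$, with the stems
as $2k$ points on the boundary. Pair these points by disjoint chords and
mark one of the regions. Drawing the chords as edges gives a map of
$\Surf$. Its dual $m$ is pointed at the marked region, and the edges
dual to the chords form a spanning tree $t$ of $m$, namely the adjacency
tree of the regions. Root this tree at the marked region. By
Section~\ref{sec:open}, every preimage of $u$ arises in this way, and
$\Phi(m,t)=u$ holds exactly when
\begin{itemize}
\item[$(*)$] the walk along the boundary of $D$ passes from a region to
  one of its children at each bud, and from a region to its parent at
  each leaf.
\end{itemize}

We show by induction on $k$ that, for any $k$ buds and $k$ leaves on the
boundary of a disc, exactly one pairing and marking satisfies $(*)$.
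This is clear for $k=0$. If $k\geq1$, some bud is immediately followed
by a leaf in the cyclic order. Under $(*)$, the walk enters a child
region at this bud and returns to the parent at this leaf, so both are
endpoints of the same chord. The child region is unmarked and is bounded
by no other chord. Erasing the chord therefore leaves a solution of
$(*)$ for the other $2k-2$ points. Conversely, every such solution
extends in exactly one way, by drawing this chord close to the boundary.
\end{proof}

So the inverse of $\Phi$ is the usual closure. One repeatedly joins a
bud to a leaf that immediately follows it among the unmatched stems,
marks the region that is never cut off, and takes the dual.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:closure} and \eqref{eq:equiv}, $\Phi$ restricts to a
bijection from the pairs $(m,t)$ with $t$ admissible to the
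well-blossoming maps. By Lemma~\ref{lem:tree}, these are the pairs
$(m,t(m))$ with $m$ bipartite. Hence
\[
\Phi_\ell(m):=\Phi(m,t(m))
\]
is a bijection between the two required families.

Let $u=\Phi_\ell(m)$. Its vertices are the faces of $m$, and cutting
edges does not change degrees, which gives (1). Since $t(m)$ is
geodesic, \eqref{eq:label} gives (4). Write $\lambda(v)=h(v)-h(r)$. As
$m$ is bipartite, $v$ is black if and only if $\lambda(v)$ is even.

The leaves of $u$ correspond to the vertices $v\neq p$: the leaf of $v$
is the step from $v$ to its parent. The smaller label next to this leaf
is $\lambda(v)-1$, so the leaf has the color of $v$. The least label in
$u$ is $\lambda(p)$, so the face has the color of $p$. This proves (2).
Finally, $\lambda(p)=-d(p,r)$ is nonnegative if and only if $p=r$, which
is (3).
\end{proof}

\subsection{General maps}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
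Given a map, place a white vertex in each face, join it to every corner
of that face, and erase the original edges. This classical construction
of Tutte is a bijection, on any surface, from rooted maps with
$n_\bullet$ vertices and $n_\circ$ faces to rooted bipartite
quadrangulations with $n_\bullet$ black and $n_\circ$ white vertices
(see for instance \cite{CD17}). Point the quadrangulation at its root
vertex and apply Theorem~\ref{thm:main}. The least label of a
well-rooted map is $0$, so its face is black and accounts for one of the
$n_\bullet$ black vertices.
\end{proof}

\section{Comparison with the leftmost geodesic tree}\label{sec:left}

The \emph{contour word} of a spanning tree lists the heights of the
corners in the order of its tour. In \cite{DL22}, a bipartite pointed
map is opened, by the rule of Section~\ref{sec:open}, along the geodesic
tree whose contour word is lexicographically largest. The next statement
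shows that this gives the same bijection as ours. The comparison of two
tours at their first difference is adapted from
\cite[Section 3]{DL22}.

\begin{proposition}
The contour word of $t=t(m)$ is lexicographically larger than that of
every other geodesic tree $t'$ of $m$.
\end{proposition}

\begin{proof}
The two tours agree until they first meet an edge $e$ that lies in only
one of the two trees. Say this happens at the vertex $v$.

If $e\notin t$, then $e$ descends from $v$, because $t$ is admissible.
The next letter is $h(v)$ for $t$ and $h(v)-1$ for $t'$. If $e\in t$ and
its lower end is at $v$, the next letter is $h(v)+1$ for $t$ and $h(v)$
for $t'$. In both cases $t$ has the larger word.

It remains to rule out that $e\in t$ and $e$ descends from $v$. In that
case, let $f$ be the edge of $t'$ descending from $v$. Then $f\notin t$,
so $f$ has not been met yet. All vertices in the component of $t-e$
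containing $v$ have height at least $h(v)$, so the lower end of $f$ is
at a vertex of the other component. After following $e$, the tour of $t$
goes all around that other component before it returns to $v$. It thus
meets $f$ at the lower end first, which contradicts admissibility.
\end{proof}

\begin{remark}
Unwinding the induction of Lemma~\ref{lem:tree} describes the leftmost
geodesic tree by two rules. First, walk from the root down to $p$,
leaving each vertex by the last descending edge in a full turn from the
current oriented corner (Case~2). Then add the remaining vertices to
this path by nondecreasing height, attaching each one by the first of
its descending edges met in the tour of the tree built so far (Case~1).
When $p=r$, only the second rule is needed.
\end{remark}

\end{document}
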